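\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\IT}{\mathcal{I}^{\mathrm{T}}}
\newcommand{\IND}{\mathcal{I}^{\mathrm{ND}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
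\newcommand{\fv}{\mathfrak{v}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\power}[2]{#1[\![#2]\!]}
\newcommand{\laurent}[2]{#1(\!(#2)\!)}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Li}{Li}

\title[An elementary proof of Thakur's basis conjecture]{An elementary proof of Thakur's basis conjecture for multiple zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Thakur's basis conjecture and Todd's dimension conjecture for multiple zeta values over $\Fq[\theta]$. These were first proved by Chang--Chen--Mishiba and by Im--Kim--Le--Ngo Dac--Pham. The new step is to evaluate the deformations of Carlitz multiple polylogarithms at $t=0$, where their linear independence can be read off from digits in base $q$. A counting argument then carries the independence over to $t=\theta$. No result from transcendence theory or the theory of $t$-motives is assumed.
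\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical conjectures}
This paper concerns the function field analogues of two conjectures on the real multiple zeta values (abbreviated as MZV's)
\[
\zeta(s_1,\ldots,s_r):=\sum_{n_1>\cdots>n_r\geq 1}\frac{1}{n_1^{s_1}\cdots n_r^{s_r}}\qquad (s_1\geq 2).
\]
Zagier \cite{Za94} predicted that those of weight $s_1+\cdots+s_r=w$ span a $\QQ$-vector space whose dimension is the coefficient of $x^w$ in $(1-x^2-x^3)^{-1}$. Hoffman \cite{Ho97} predicted that the values with all $s_i\in\{2,3\}$ form a basis. Brown \cite{Br12} showed that Hoffman's values span, but their linear independence is open. In positive characteristic both halves are known, and linear independence has again been the harder one. Our purpose is to show that it has an elementary proof.

\subsection{The main results}
Let $q$ be a power of a prime $p$. Put $A:=\Fq[\theta]$, $k:=\Fq(\theta)$ and $k_\infty:=\laurent{\Fq}{1/\theta}$, with the absolute value normalized by $|\theta|=q$. We write $A_+$ for the set of monic polynomials in $A$. An \emph{index} is a tuple $\fs=(s_1,\ldots,s_r)$ of positive integers, of weight $\wt(\fs):=s_1+\cdots+s_r$ and depth $\dep(\fs):=r$. Thakur's MZV at $\fs$ \cite{T04} is
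\[
\zeta_A(\fs):=\sum_{\substack{a_1,\ldots,a_r\in A_+\\ \deg a_1>\cdots>\deg a_r}}\frac{1}{a_1^{s_1}\cdots a_r^{s_r}}\in k_\infty .
\]
For $w\geq 1$, let $\cZ_w$ be the $k$-span of the MZV's of weight $w$, and put
\[
\IT_w:=\{\fs=(s_1,\ldots,s_r)\mid \wt(\fs)=w,\ \ s_1,\ldots,s_{r-1}\leq q,\ \ s_r<q\}.
\]
Define $d'_w:=2^{w-1}$ for $1\leq w<q$, $d'_q:=2^{q-1}-1$, and $d'_w:=d'_{w-1}+\cdots+d'_{w-q}$ for $w>q$.

\begin{theorem}\label{T:Main}
For every $w\geq 1$, the values $\zeta_A(\fs)$ with $\fs\in\IT_w$ form a $k$-basis of $\cZ_w$. In particular, $\dim_k\cZ_w=d'_w$.
\end{theorem}

The basis was conjectured by Thakur \cite{T17} and the dimension by Todd \cite{To18}. Ngo Dac \cite{ND21} proved that these values span $\cZ_w$. The full theorem is due to Chang, Chen and Mishiba \cite{CCM23} and, independently, to Im, Kim, Le, Ngo Dac and Pham \cite{IKLNP24}.

Like those two papers, we work with the values at $\bone=(1,\ldots,1)$ of Chang's Carlitz multiple polylogarithms \cite{C14}:
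\[
\Li_\fs(\bone):=\sum_{d_1>\cdots>d_r\geq 0}\frac{1}{L_{d_1}^{s_1}\cdots L_{d_r}^{s_r}},\qquad L_d:=\prod_{i=1}^{d}(\theta-\theta^{q^i}).
\]
We allow the empty index $\emptyset$, of weight and depth $0$, and every nested sum attached to $\emptyset$ is understood to be $1$. Let $\IND$ be the set of indices, including $\emptyset$, with no entry divisible by $q$. The lower bound in Theorem~\ref{T:Main} comes from the following statement, which we prove for all weights at once.

\begin{theorem}\label{T:Indep}
The values $\Li_\fs(\bone)$ with $\fs\in\IND$ are linearly independent over $k$.
\end{theorem}

\subsection{Strategy of proofs}
Let $t$ be a new variable, and consider the deformation series
\begin{equation}\label{E:cL}
\cL_\fs(t):=\sum_{d_1>\cdots>d_r\geq 0}\frac{1}{\LL_{d_1}^{s_1}\cdots \LL_{d_r}^{s_r}},\qquad \LL_d:=\prod_{i=1}^{d}(t-\theta^{q^i}),
\end{equation}
so that $\cL_\fs(\theta)=\Li_\fs(\bone)$. Up to a normalizing factor that we do not need, these are the series of Papanikolas \cite{P08} and Chang \cite{C14}. The proof has three independent parts.

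\begin{itemize}
\item[(I)] Thakur's values span $\cZ_w$, and $\cZ_w$ contains every $\Li_\fs(\bone)$ of weight $w$.
\item[(II)] If series in $t$ satisfy a system of Frobenius difference equations over $A[t]$ and are linearly independent over $A[t]$, then their values at $t=\theta$ are linearly independent over $k$.
\item[(III)] The series $\cL_\fs$ with $\fs\in\IND$ are linearly independent over $A[t]$. Indeed, after the substitution $\theta=-x^{1-q}$, the constant term $\cL_\fs(0)$ is a power of $x$ times
\[
\sum_{d_1>\cdots>d_r\geq 1}x^{s_1q^{d_1}+\cdots+s_rq^{d_r}}.
\]
When the $d_i$ are far apart and no $s_i$ is divisible by $q$, the digits of the exponent in base $q$ determine $\fs$.
\end{itemize}

\begin{remark}
The proofs of linear independence in \cite{CCM23, IKLNP24}, the only ones we know of, go by induction on the weight. They use the Anderson--Brownawell--Papanikolas criterion \cite[Thm.~3.1.1]{ABP04} to turn a relation into a solution of a large system of difference equations, and then solve that system. When $(q-1)\mid w$ it has a nonzero solution, which must be accounted for by a power of the Carlitz period. In \cite{CCM23} this requires further results from \cite{P08, C14, CPY19}, three families of determinants, and a prior proof that the values indexed by $\IND$ span. Part (III), which we believe to be new, removes all of these steps except the passage from series to values. That passage is then needed only in the form (II), which we prove in about a page.
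\end{remark}

\begin{remark}
Parts (I) and (II) rest on known ideas. For (I) we follow the route of Im, Kim and Ngo Dac \cite{IKN26}. Proposition~\ref{P:ZetaLi}~(1) is essentially one half of \cite[Thm.~3.1]{IKN26}, proved here without the $q$-shuffle product. The identity \eqref{E:Carry} is the relation of \cite[Prop.~4.3]{IKN26}, in the general form called a carry relation in \cite{HHLL26}. It grew out of \cite{To18, ND21}. Reduction modulo $L_1$ was used in \cite{CCM23} to compare two generating sets.

Part (II) is a variant of the criterion of \cite{ABP04}, and its proof takes from there the idea of an auxiliary function vanishing at many Frobenius images of $\theta$. It is short because we stay inside $k_\infty$ and consider only relations over $k$. Proving the independence of functions first and specializing afterwards is the usual pattern of Mahler's method. Chen and Harada \cite{CH20} applied this pattern to certain families of MZV's, separating the series by their orders of vanishing.
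\end{remark}

\subsection{Organization of the paper}
Sec.~\ref{S:Sums} counts indices and expresses MZV's through the values $\Li_\fs(\bone)$. Parts (I) and (II) are proved in Sec.~\ref{S:Gen} and Sec.~\ref{S:Frob}. Sec.~\ref{S:Indep} contains part (III) and the proofs of the two theorems. A reader interested only in Theorem~\ref{T:Indep} can start at Sec.~\ref{S:Frob}. References are given for attribution only, and no proof depends on them.

\section{Indices and nested sums}\label{S:Sums}

\subsection{Indices}
Let $\cI_w$ be the set of indices of weight $w$, and put $\IND_w:=\IND\cap\cI_w$. Concatenation is written with commas, as in $(\fu,s,\fn)$.

\begin{proposition}\label{P:Count}
For $w\geq 1$ we have $|\IND_w|=|\IT_w|=d'_w$.
\end{proposition}

\begin{proof}
As in \cite{CCM23}, replace each entry $mq+n$ of an index in $\IND_w$, where $0<n<q$, by $m$ copies of $q$ followed by $n$. This is a bijection onto $\IT_w$: to invert it, cut after each entry smaller than $q$ and add up each piece. We have $\IT_w=\cI_w$ for $w<q$, and $\IT_q=\cI_q\setminus\{(q)\}$. For $w>q$, the elements of $\IT_w$ are the $(i,\fn)$ with $1\leq i\leq q$ and $\fn\in\IT_{w-i}$. Since $|\cI_w|=2^{w-1}$, this gives $|\IT_w|=d'_w$.
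\end{proof}

\subsection{Truncated sums}
All infinite sums below have terms tending to zero in a non-archimedean norm, so they may be rearranged freely. For $d\geq 0$ put
\[
H_d(\fs):=\sum_{d>d_1>\cdots>d_r\geq 0}\frac{1}{L_{d_1}^{s_1}\cdots L_{d_r}^{s_r}},
\]
which tends to $\Li_\fs(\bone)$ as $d\to\infty$. Let $\cH_w$ be the $\Fp$-span of the sequences $(H_d(\fs))_{d\geq 0}$ with $\fs\in\cI_w$.

\begin{lemma}\label{L:H}
Let $(h_d)\in\cH_w$.
\begin{enumerate}
\item For $s\geq 1$, the sequence $\bigl(\sum_{0\leq e<d}L_e^{-s}h_e\bigr)_d$ lies in $\cH_{w+s}$.
\item For $(h'_d)\in\cH_{w'}$, the sequence $(h_dh'_d)_d$ lies in $\cH_{w+w'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\sum_{e<d}L_e^{-s}H_e(\fn)=H_d(s,\fn)$. For (2), expand $H_d(\fs)H_d(\fn)$ and group the terms by the relative order of the summation variables, ties included. Each group is $H_d(\fm)$ for an index $\fm$ of weight $\wt(\fs)+\wt(\fn)$.
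\end{proof}

\subsection{Power sums}
Let $A_{+,d}$ be the set of monic polynomials of degree $d$, and put $S_d(s):=\sum_{a\in A_{+,d}}a^{-s}$. Define $G_d\in k[z]$ by
\begin{equation}\label{E:G}
G_0:=z,\qquad G_{d+1}:=G_d-L_d^{1-q}G_d^{\,q}.
\end{equation}
Then $G_d$ has degree $q^d$ and derivative $1$, and $G_d\equiv z \bmod z^q$. The next formula goes back to Carlitz \cite{Ca35}.

\begin{lemma}\label{L:Carlitz}
For every $d\geq 0$, we have in $\power{k}{z}$
\[
\sum_{s\geq 1}S_d(s)z^{s-1}=\frac{1}{L_d-G_d}=\sum_{n\geq 1}L_d^{-n}G_d^{\,n-1}.
\]
\end{lemma}

\begin{proof}
Let $a\in A_{+,d}$. Substitute $\theta+\tau$ for $\theta$ in $a$, working in the twisted polynomial ring over $A$ with $\tau c=c^q\tau$. The result is $\sum_{i=0}^d c_i\tau^i$ with $c_0=a$ and $c_d=1$. It commutes with $\theta+\tau$, so $(\theta-\theta^{q^{i+1}})c_{i+1}=c_i-c_i^q$ for $i<d$. Multiplying by $L_i$ and comparing with \eqref{E:G}, we get $L_ic_i=G_i(a)$ by induction on $i$. In particular $G_d(a)=L_d$. So the roots of $L_d-G_d$ are exactly the $q^d$ elements of $A_{+,d}$. Taking the logarithmic derivative gives $\sum_{a\in A_{+,d}}(a-z)^{-1}=(L_d-G_d)^{-1}$, and it remains to expand both sides.
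\end{proof}

\begin{proposition}\label{P:ZetaLi}
Let $\fs\in\cI_w$.
\begin{enumerate}
\item $\zeta_A(\fs)$ is an $\Fp$-linear combination of the values $\Li_\fn(\bone)$ with $\fn\in\cI_w$.
\item If all entries of $\fs$ are at most $q$, then $\zeta_A(\fs)=\Li_\fs(\bone)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Reading Lemma~\ref{L:Carlitz} modulo $z^q$ gives $S_d(s)=L_d^{-s}$ for $s\leq q$, which proves (2).

For (1), let $\gamma_m(d)$ be the coefficient of $z^m$ in $G_d$. By \eqref{E:G},
\[
\gamma_1(d)=1,\qquad \gamma_{qm}(d)=-\sum_{e<d}L_e^{1-q}\gamma_m(e)^q\quad(m\geq 1),
\]
and the other coefficients vanish. Lemma~\ref{L:H} and induction on $m$ give $\gamma_m\in\cH_{m-1}$ for all $m\geq 1$. Hence the coefficient of $z^{s-1}$ in $G_d^{\,n-1}$, as a sequence in $d$, lies in $\cH_{s-n}$ if $n\leq s$ and vanishes if $n>s$. By Lemma~\ref{L:Carlitz},
\[
S_d(s)=\sum_{n=1}^{s}L_d^{-n}h_{s,n}(d)\qquad\text{with } h_{s,n}\in\cH_{s-n}.
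\]
Let $Z_d(\fs)$ be the part of the series $\zeta_A(\fs)$ with $\deg a_1<d$. Then $Z_d(s,\fn)=\sum_{e<d}S_e(s)Z_e(\fn)$. Lemma~\ref{L:H} and induction on the depth now show that $(Z_d(\fs))_d\in\cH_w$. Letting $d\to\infty$ proves (1).
\end{proof}

\section{Generators}\label{S:Gen}

In this section we prove part (I). All the relations we need come from one identity of Thakur \cite{T09}.

\subsection{The fundamental relation}

\begin{lemma}\label{L:Fund}
For $d\geq 0$ we have $L_d^{-q}=L_1L_{d+1}^{-1}H_{d+1}(q-1)$.
\end{lemma}

\begin{proof}
We must show that $L_{d+1}L_d^{-q}=L_1\sum_{e=0}^{d}L_e^{1-q}$. This is clear for $d=0$, and for $d\geq 1$ it follows by induction from
\[
\frac{L_{d+1}}{L_d^q}-\frac{L_d}{L_{d-1}^q}
=L_d^{1-q}\Bigl((\theta-\theta^{q^{d+1}})-(\theta-\theta^{q^d})^q\Bigr)=L_1L_d^{1-q}.\qedhere
\]
\end{proof}

\subsection{Generating sets}

\begin{theorem}\label{T:Gen}
Let $w\geq 1$. The space $\cZ_w$ is spanned by the values $\zeta_A(\fs)$ with $\fs\in\IT_w$, and it contains $\Li_\fs(\bone)$ for every $\fs\in\cI_w$.
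\end{theorem}

\begin{proof}
Let $\Lambda$ and $\Lambda^{\mathrm T}$ be the $A$-modules generated by the $\Li_\fs(\bone)$ with $\fs\in\cI_w$ and with $\fs\in\IT_w$, respectively. Take indices $\fu=(u_1,\ldots,u_r)$ and $\fv$, possibly empty, with $\wt(\fu)+q+\wt(\fv)=w$, and put
\[
R_d:=\sum_{d_1>\cdots>d_r\geq d}\frac{1}{L_{d_1}^{u_1}\cdots L_{d_r}^{u_r}}.
\]
Multiply the identity of Lemma~\ref{L:Fund} by $R_{d+1}H_{d+1}(\fv)$ and sum over $d\geq 0$. Since $H_0(q-1)=0$, we obtain
\begin{equation}\label{E:Carry}
\sum_{d\geq 0}R_{d+1}L_d^{-q}H_{d+1}(\fv)=L_1\sum_{d\geq 0}R_dL_d^{-1}H_d(q-1)H_d(\fv).
\end{equation}
By Lemma~\ref{L:H}~(2), the sum on the right is an $\Fp$-linear combination of sums
\[
\sum_{d\geq 0}R_dL_d^{-1}H_d(\fm)=\Li_{(\fu,1,\fm)}(\bone)+\Li_{(u_1,\ldots,u_{r-1},u_r+1,\fm)}(\bone)
\]
with $\wt(\fm)=q-1+\wt(\fv)$, the last term being absent if $\fu=\emptyset$. So the right side of \eqref{E:Carry} lies in $L_1\Lambda$. On the left, take either $\fv=\emptyset$ or $\fv=(s,\fn)$, and in the second case use $H_{d+1}(s,\fn)=H_d(s,\fn)+L_d^{-s}H_d(\fn)$. We find, for indices of weight $w$,
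\[
\Li_{(\fu,q)}(\bone)\equiv 0,\qquad \Li_{(\fu,q+s,\fn)}(\bone)\equiv-\Li_{(\fu,q,s,\fn)}(\bone)\pmod{L_1\Lambda}.
\]

The second congruence lets us split entries until none exceeds $q$. The resulting index either lies in $\IT_w$ or ends in $q$, and then the first congruence applies. Therefore $\Lambda=\Lambda^{\mathrm T}+L_1\Lambda$. In other words, multiplication by the non-unit $L_1$ is surjective on the finitely generated $A$-module $\Lambda/\Lambda^{\mathrm T}$. This module therefore has no nonzero free summand, so it is torsion. Thus $\Lambda$ and $\Lambda^{\mathrm T}$ have the same $k$-span. By Proposition~\ref{P:ZetaLi}, the generators of $\Lambda^{\mathrm T}$ are the $\zeta_A(\fs)$ with $\fs\in\IT_w$, and
\[
\cZ_w\subset k\Lambda=k\Lambda^{\mathrm T}\subset\cZ_w.\qedhere
\]
\end{proof}

\section{Frobenius difference equations}\label{S:Frob}

The goal of this section is Theorem~\ref{T:Criterion}, the precise form of part (II).

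\subsection{Norms and twisting}
For a real number $\rho\geq 1$, let $\TT_\rho$ be the ring of series $f=\sum c_nt^n\in\power{k_\infty}{t}$ with $|c_n|\rho^n\to 0$. It is complete for the Gauss norm $\|f\|_\rho:=\max_n|c_n|\rho^n$, which is multiplicative and satisfies $\|f\|_1\leq\|f\|_\rho$. If $f\in\TT_\rho$ vanishes at a point $\alpha\in k_\infty$ with $|\alpha|\leq\rho$, then $f=\sum c_n(t^n-\alpha^n)$ is divisible by $t-\alpha$ in $\TT_\rho$.

For $j\geq 0$, the $j$-fold twist of $f$ is $f^{(j)}:=\sum c_n^{q^j}t^n$. Twisting respects sums and products, and we apply it to matrices entrywise. For $f\in\TT_\rho$ and $|\alpha|\leq\rho$, we have $f^{(j)}\in\TT_{\rho^{q^j}}$ and
\begin{equation}\label{E:Twist}
\|f^{(j)}\|_{\rho^{q^j}}=\|f\|_\rho^{q^j},\qquad f^{(j)}(\alpha^{q^j})=f(\alpha)^{q^j}.
\end{equation}
Since $|\theta|=q$, elements of $\TT_q$ can be evaluated at $t=\theta$.

\subsection{A criterion for linear independence}

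\begin{theorem}\label{T:Criterion}
Let $f=(f_1,\ldots,f_\ell)^{\tr}$ have entries in $\TT_q$ and satisfy $f^{(1)}=\Phi f$ for some $\Phi\in\Mat_\ell(A[t])$. If $f_1,\ldots,f_\ell$ are linearly independent over $A[t]$, then $f_1(\theta),\ldots,f_\ell(\theta)$ are linearly independent over $k$.
\end{theorem}

\begin{proof}
Suppose that the values are dependent. The $A$-module they generate is then free of rank less than $\ell$. So $f(\theta)=W\omega$ for some $\omega=(\omega_1,\ldots,\omega_{\ell-1})^{\tr}\in k_\infty^{\ell-1}$ and some $\ell\times(\ell-1)$ matrix $W$ over $A$. Fix an integer $C\geq 0$ such that all entries of $\Phi$ and $W$ have total degree at most $C$ in $\theta$ and $t$, and such that $\|f_i\|_q\leq q^C$ for all $i$. Put $D:=\ell^2(C+1)$. For an integer $n\geq 1$, set
\[
N:=\ell n,\qquad J:=(\ell+1)n,\qquad Q:=q^J,\qquad \rho:=q^Q.
\]
We consider the series
\begin{equation}\label{E:Aux}
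E=\sum_{i=1}^{\ell}h_if_i^{(J)}\in\TT_\rho,\qquad h_i\in A[t],\quad \deg_\theta h_i<DQ,\quad \deg_t h_i<N.
\end{equation}

\medskip
\noindent\emph{Step 1. There is a nonzero tuple $(h_i)$ such that $E(\theta^{q^j})=0$ for $0\leq j<J$.}

For $m\geq 1$, the difference equation gives
\[
f^{(m)}(\theta)=\Phi^{(m-1)}(\theta)\cdots\Phi^{(1)}(\theta)\,\Phi(\theta)\,W\omega.
\]
The matrix multiplying $\omega$ has entries in $A$ of degree at most $C(q^{m-1}+\cdots+q+1)+C\leq Cq^m$. By \eqref{E:Twist} we have $f_i^{(J)}(\theta^{q^j})=f_i^{(J-j)}(\theta)^{q^j}$, which is therefore an $A$-linear combination of $\omega_1^{q^j},\ldots,\omega_{\ell-1}^{q^j}$ with coefficients of degree at most $CQ$. Hence $E(\theta^{q^j})$ is such a combination with coefficients of degree less than $(C+D)Q+Nq^j$. Since $\sum_{j<J}Nq^j\leq JQ$, the image of the $\Fq$-linear map $(h_i)\mapsto(E(\theta^{q^j}))_{0\leq j<J}$ has dimension at most
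\[
(\ell-1)(C+D+1)JQ=(\ell^4-1)(C+1)nQ.
\]
Its source has dimension $\ell DQN=\ell^4(C+1)nQ$, so its kernel is nonzero. Fix a nonzero $(h_i)$ in the kernel.

\medskip
\noindent\emph{Step 2. We have $\|E\|_1\leq\rho^{\,1+C+D-n}$.}

By \eqref{E:Twist} and \eqref{E:Aux}, $\|E\|_\rho\leq\rho^{\,C+D+N}$. By Step~1, $E$ is divisible in $\TT_\rho$ by $P:=\prod_{j=0}^{J-1}(t-\theta^{q^j})$. Now $\|P\|_\rho=\rho^J$, whereas $\|P\|_1=q^{1+q+\cdots+q^{J-1}}\leq\rho$. Thus
\[
\|E\|_1=\|P\|_1\|E/P\|_1\leq\rho\,\|E/P\|_\rho\leq\rho^{\,1+C+D+N-J}=\rho^{\,1+C+D-n}.
\]

\medskip
\noindent\emph{Step 3. We have $\|E\|_1\geq\rho^{-B}$ for a constant $B$ independent of $n$.}

Let $V$ be the $\Fq[t]$-module generated by the $\ell D$ series $\theta^bf_i$ with $0\leq b<D$. It does not depend on $n$. Every nonzero $c\in\Fq[t]$ has $\|c\|_1=1$, so nonzero elements of $V$ with pairwise distinct norms $\|\cdot\|_1$ are linearly independent over $\Fq[t]$. Hence $\|\cdot\|_1$ takes at most $\ell D$ values on $V\setminus\{0\}$. Let $q^{-B}$ be the smallest of them.

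Sorting the powers of $\theta$ by their exponents modulo $Q$, write $h_i=\sum_{a=0}^{Q-1}\theta^ah_{i,a}^{(J)}$ with $h_{i,a}\in A[t]$ and $\deg_\theta h_{i,a}<D$. Then
\[
E=\sum_{a=0}^{Q-1}\theta^aE_a^{(J)},\qquad E_a:=\sum_{i=1}^{\ell}h_{i,a}f_i\in V.
\]
Some $h_{i,a}$ is nonzero and the $f_i$ are linearly independent over $A[t]$, so some $E_a$ is nonzero. Whenever $E_a\neq 0$, the norm $\|\theta^aE_a^{(J)}\|_1=q^a\|E_a\|_1^Q$ is at least $\rho^{-B}$ and belongs to $q^{a+Q\ZZ}$. These norms are distinct for distinct $a$, so $\|E\|_1$ is the largest of them. This proves Step~3.

\medskip
Steps 2 and 3 contradict each other as soon as $n>1+B+C+D$.
\end{proof}

\section{Linear independence}\label{S:Indep}

We now prove part (III) and deduce the main results.

\subsection{The key lemma}
For an index $\fs=(s_1,\ldots,s_r)$, put
\[
g_\fs:=\sum_{d_1>\cdots>d_r\geq 1}x^{s_1q^{d_1}+\cdots+s_rq^{d_r}}\in\power{\Fq}{x}.
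\]
By the digit of an integer in position $e$, we mean the coefficient of $q^e$ in its expansion in base $q$.

\begin{lemma}\label{L:Key}
The series $g_\fs$ with $\fs\in\IND$ are linearly independent over $\Fq(x)$.
\end{lemma}

\begin{proof}
Otherwise, clearing denominators gives a relation
\begin{equation}\label{E:Rel}
\sum_{(n,\fs)\in M}c_{n,\fs}\,x^ng_\fs=0,
\end{equation}
where $M\subset\ZZ_{\geq 0}\times\IND$ is finite and nonempty and every $c_{n,\fs}$ lies in $\Fq^\times$. Choose an integer $b\geq 1$ with $n+\wt(\fs)<q^b$ for all $(n,\fs)\in M$. Fix $(n,\fs)\in M$ with $r:=\dep(\fs)$ maximal, and put
\[
e_i:=2b(r+1-i)\quad(1\leq i\leq r),\qquad \nu:=n+s_1q^{e_1}+\cdots+s_rq^{e_r}.
\]
We claim that $x^\nu$ arises only once when the left side of \eqref{E:Rel} is expanded. Its coefficient is then $c_{n,\fs}\neq 0$, a contradiction.

To prove the claim, suppose that
\[
\nu=n'+s'_1q^{d_1}+\cdots+s'_{r'}q^{d_{r'}},\qquad (n',\fs')\in M,\quad d_1>\cdots>d_{r'}\geq 1.
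\]
The digit of $\nu$ in position $e_i$ is the residue of $s_i$ modulo $q$, which is nonzero. This forces some $d_j$ to lie in the interval $(e_i-b,e_i]$. Indeed, the terms with $d_j>e_i$ are multiples of $q^{e_i+1}$, while $n'$ and the terms with $d_j\leq e_i-b$ add up to at most $(n'+\wt(\fs'))q^{e_i-b}<q^{e_i}$. If there were no other terms, the digit would be zero.

These $r$ intervals are disjoint and $r'\leq r$. Hence $r'=r$, and $d_i\in(e_i-b,e_i]$ for every $i$. It follows that the nonzero digits of both $s_iq^{e_i}$ and $s'_iq^{d_i}$ have positions in $[e_i-b,e_i+b)$, while those of $n$ and $n'$ have positions in $[0,b)$. These $r+1$ ranges are disjoint, so neither expression for $\nu$ involves a carry. Comparing digits gives $n'=n$ and $s'_iq^{d_i}=s_iq^{e_i}$ for every $i$. As $q$ divides neither $s_i$ nor $s'_i$, we conclude that $d_i=e_i$ and $s'_i=s_i$. This proves the claim.
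\end{proof}

\subsection{Proof of Theorem~\ref{T:Indep}}
Fix $w\geq 0$, and let $f$ be the column vector of the series $\cL_\fs$ of \eqref{E:cL} with $\fs\in\IND$ and $\wt(\fs)\leq w$. Since $w$ is arbitrary, it suffices to check that $f$ satisfies the hypotheses of Theorem~\ref{T:Criterion}.

\medskip
\noindent\emph{Convergence.} For $i\geq 1$, the polynomial $t-\theta^{q^i}$ is a unit of $\TT_q$ of norm $q^{q^i}$. So the series \eqref{E:cL} converges in $\TT_q$, and $\cL_\fs(\theta)=\Li_\fs(\bone)$.

\medskip
\noindent\emph{The difference equation.} Let $\cL^*_\fs$ be the part of the sum \eqref{E:cL} in which all $d_i\geq 1$, with $\cL^*_\emptyset=1$. From $\LL_{d+1}=(t-\theta^q)\LL_d^{(1)}$ we get $\cL_\fs^{(1)}=(t-\theta^q)^{\wt(\fs)}\cL^*_\fs$. For $r\geq 1$, separating the terms with $d_r=0$ gives $\cL_\fs=\cL^*_\fs+\cL^*_{(s_1,\ldots,s_{r-1})}$. Therefore
\[
\cL_\fs^{(1)}=(t-\theta^q)^{\wt(\fs)}\sum_{i=0}^{r}(-1)^{r-i}\cL_{(s_1,\ldots,s_i)}.
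\]
If $\cL_\fs$ is an entry of $f$, then so is every $\cL_{(s_1,\ldots,s_i)}$. Thus $f^{(1)}=\Phi f$ for a matrix $\Phi$ over $A[t]$.

\medskip
\noindent\emph{Independence over $A[t]$.} Suppose that $\sum_\fs a_\fs\cL_\fs=0$ is a nontrivial relation among the entries of $f$, with $a_\fs\in A[t]$. After dividing by a power of $t$, we may assume that some $a_\fs(0)$ is nonzero. Setting $t=0$ gives a nontrivial $A$-linear relation among the $\cL_\fs(0)$. Now embed $k_\infty$ continuously in $\laurent{\Fq}{x}$ by $1/\theta\mapsto-x^{q-1}$. This sends $A$ into $\Fq(x)$, and
\[
\LL_d(0)=\prod_{i=1}^{d}(-\theta)^{q^i}\longmapsto x^{q-q^{d+1}},\qquad\text{so that}\qquad \cL_\fs(0)\longmapsto x^{-q\wt(\fs)}g_\fs .
\]
We obtain a nontrivial $\Fq(x)$-linear relation among the $g_\fs$ with $\fs\in\IND$, contrary to Lemma~\ref{L:Key}. \qed

\subsection{Proof of Theorem~\ref{T:Main}}
By Theorem~\ref{T:Gen}, the space $\cZ_w$ contains the values $\Li_\fs(\bone)$ with $\fs\in\IND_w$, and by Theorem~\ref{T:Indep} these are linearly independent. By Theorem~\ref{T:Gen} again, $\cZ_w$ is spanned by the values $\zeta_A(\fs)$ with $\fs\in\IT_w$. Hence
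\[
|\IND_w|\leq\dim_k\cZ_w\leq|\IT_w|.
\]
Both ends equal $d'_w$ by Proposition~\ref{P:Count}. So $\dim_k\cZ_w=d'_w$, and the spanning family $(\zeta_A(\fs))_{\fs\in\IT_w}$ is a basis. \qed

\begin{remark}
The proof also shows that the $\Li_\fs(\bone)$ with $\fs\in\IND_w$ form a basis of $\cZ_w$. Since Theorem~\ref{T:Indep} treats all weights together, the sum $k+\sum_{w\geq 1}\cZ_w$ is direct. This recovers, over $k$, Chang's theorem that there are no linear relations between MZV's of different weights. His stronger result over the algebraic closure of $k$ \cite[Thm.~2.2.1]{C14} is neither used nor reproved here.
\end{remark}

\begin{thebibliography}{IKLNP24}

\bibitem[ABP04]{ABP04} G.~W.~Anderson, W.~D.~Brownawell and M.~A.~Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. (2) \textbf{160} (2004), 237--313.

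\bibitem[Br12]{Br12} F.~Brown, \emph{Mixed Tate motives over $\ZZ$}, Ann. of Math. (2) \textbf{175} (2012), 949--976.

\bibitem[Ca35]{Ca35} L.~Carlitz, \emph{On certain functions connected with polynomials in a Galois field}, Duke Math. J. \textbf{1} (1935), 137--168.

\bibitem[C14]{C14} C.-Y.~Chang, \emph{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014), 1789--1808.

\bibitem[CCM23]{CCM23} C.-Y.~Chang, Y.-T.~Chen and Y.~Mishiba, \emph{On Thakur's basis conjecture for multiple zeta values in positive characteristic}, Forum Math. Pi \textbf{11} (2023), e26.

\bibitem[CPY19]{CPY19} C.-Y.~Chang, M.~A.~Papanikolas and J.~Yu, \emph{An effective criterion for Eulerian multizeta values in positive characteristic}, J. Eur. Math. Soc. \textbf{21} (2019), 405--440.

\bibitem[CH20]{CH20} Y.-T.~Chen and R.~Harada, \emph{On lower bounds of the dimensions of multizeta values in positive characteristic}, arXiv:2012.00340.

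\bibitem[Ho97]{Ho97} M.~E.~Hoffman, \emph{The algebra of multiple harmonic series}, J. Algebra \textbf{194} (1997), 477--495.

\bibitem[HHLL26]{HHLL26} J.~Hu, H.~Huang, L.~Lai and K.~Li, \emph{$\Fq$-linear relations among Thakur's multiple zeta values in positive characteristic}, arXiv:2608.26636.

\bibitem[IKLNP24]{IKLNP24} B.-H.~Im, H.~Kim, K.~N.~Le, T.~Ngo Dac and L.~H.~Pham, \emph{Zagier--Hoffman's conjectures in positive characteristic}, Forum Math. Pi \textbf{12} (2024), e18.

\bibitem[IKN26]{IKN26} B.-H.~Im, H.~Kim and T.~Ngo Dac, \emph{The threshold for linear independence of multiple zeta values in positive characteristic}, arXiv:2604.25451.

\bibitem[ND21]{ND21} T.~Ngo Dac, \emph{On Zagier--Hoffman's conjectures in positive characteristic}, Ann. of Math. (2) \textbf{194} (2021), 361--392.

\bibitem[P08]{P08} M.~A.~Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

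\bibitem[T04]{T04} D.~S.~Thakur, \emph{Function field arithmetic}, World Scientific, 2004.

\bibitem[T09]{T09} D.~S.~Thakur, \emph{Relations between multizeta values for $\Fq[t]$}, Int. Math. Res. Not. (2009), no.~12, 2318--2346.

\bibitem[T17]{T17} D.~S.~Thakur, \emph{Multizeta values for function fields: a survey}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 997--1023.

\bibitem[To18]{To18} G.~Todd, \emph{A conjectural characterization for $\Fq(t)$-linear relations between multizeta values}, J. Number Theory \textbf{187} (2018), 264--287.

\bibitem[Za94]{Za94} D.~Zagier, \emph{Values of zeta functions and their applications}, First European Congress of Mathematics, Vol.~II, Progr. Math. \textbf{120}, Birkh\"auser, 1994, 497--512.

\end{thebibliography}

\end{document}
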